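\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathsf{T}}

\title{Passive synthesis of nonlinear networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the decorated cospan category of circuits made from gyrators, linear
capacitors, and passive two-terminal nonlinear resistors. We show that every
strictly passive finite-dimensional system, with continuous equations of at
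most linear growth, has exactly the terminal behaviour of one such finite
circuit. These are precisely the behaviours of the well-posed circuits whose
resistors lie in a strict sector. The resistors may be taken Lipschitz, and a
system with $d$ states needs at most $d+1$ capacitors. Polynomial systems can
be realised on a bounded operating range with smooth resistors. Strictness
cannot be omitted. The main step is a form of Kolmogorov's superposition
theorem with no loss of norm: every continuous map $F\colon\R^n\to\R^n$ with
$|F(x)|\le\theta|x|$, where $\theta<1$, is a finite composite of linear
contractions and coordinatewise maps satisfying $|\sigma(t)|\le|t|$.
\end{abstract}

\section{Introduction}

Networks with chosen terminals can be glued along those terminals, and Fong's
decorated cospans \cite{Fo} make this gluing the composition law of a
hypergraph category. The application for which they were designed sends an
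electrical circuit to the relation it imposes between terminal voltages and
currents \cite{BF}. Given such a semantics, one wants to know its image: which
behaviours can be built from the available components? In this article we
answer this question for lossy nonlinear circuits.

For linear circuits the answer is the central theorem of network synthesis.
Every finite-dimensional passive linear system is an interconnection of
resistors, inductors, capacitors, transformers and gyrators; see
\cite{Br,BD,AV}, or the survey \cite{HB}. Willems' theory of dissipative
systems \cite{Wi} carried the notion of passivity over to nonlinear systems, and
showed that it is preserved by interconnection. In the converse direction,
Anderson, Hill and Moylan \cite{AM,HM} adapted the reactance extraction of
Youla and Tissi \cite{YT} to split a passive system, under hypotheses on its
storage function, into lossless storage and a passive memoryless multiport.
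That multiport is still an arbitrary nonlinear function of many variables. It
has been broken into passive two-terminal pieces for special classes of
dynamics \cite{MDM}. There is also a long tradition of decomposing nonlinear
multiports without requiring the pieces to be passive \cite{CL,CC}, and
Kolmogorov's superposition theorem has been used for such modelling
\cite{Ch,Fi}. To our knowledge there has been no general synthesis from passive
two-terminal nonlinearities, even for polynomial two-ports.

To see what is being asked, take a directed graph with positive labels, as in
\cite{Fo}:
\begin{center}
\begin{tikzpicture}[scale=2,>=latex]
  \node[circle,fill,inner sep=1.3pt,label=left:$1$] (A) at (0,0) {};
  \node[circle,fill,inner sep=1.3pt,label=right:$2$] (B) at (1,0) {};
  \node[circle,fill,inner sep=1.3pt,label=below:$3$] (C) at (.5,-.8) {};
  \draw[->] (A) -- node[above] {$2$} (B);
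  \draw[->] (B) -- node[right] {$1$} (C);
  \draw[->] (C) -- node[left] {$0.5$} (A);
\end{tikzpicture}
\end{center}
Read each edge as a gyrator, the linear lossless element that draws from each
end a current proportional to the voltage at the other. Join each node $k$ to a
common ground by a resistor drawing the current $\rho_k(v_k)$, where
$t\rho_k(t)\ge0$, and join node $3$ to ground by a unit capacitor as well. If
nodes $1$ and $2$ are the terminals, Kirchhoff's laws read
\begin{align*}
  i_1&=\rho_1(v_1)+2v_2-0.5v_3,\\
  i_2&=\rho_2(v_2)-2v_1+v_3,\\
  0&=\dot v_3+\rho_3(v_3)+0.5v_1-v_2.
\end{align*}
Every nonlinearity here has a single variable, and no component can supply
energy that it has not first received. We shall see that equations of this very
special form produce all strictly passive systems.

More precisely, our first theorem is about superpositions. It says that a
continuous map with $|F(x)|\le\theta|x|$, $\theta<1$, can be computed exactly by
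linear maps and functions of one variable, in such a way that no step increases
the Euclidean norm. Kolmogorov's theorem \cite{Ko} gives exactness but does not
give this control. Results on neural networks with nonexpansive layers
\cite{ALG,MFS} do give sharp control of a norm, but they are approximation
theorems, and they concern the much smaller class of maps with Lipschitz
constant at most one.

Our second theorem says that a map $i=G(v)$ is the terminal law of a well-posed
lossy circuit without capacitors if and only if it is continuous and satisfies
\[
  |G(v)|\le C|v|,\qquad v\cdot G(v)\ge\varepsilon|v|^2
\]
for some $C,\varepsilon>0$. A single labelled graph serves for all laws with
given constants and a given number of terminals; only the resistors change. Our
third, and main, theorem is the corresponding characterisation of dynamic
behaviours. A fourth provides smooth resistors for polynomial data.

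These are existence theorems. The circuits are large, and we claim no
robustness to errors in their components. Some restrictions are also
unavoidable: we show that a simple lossless polynomial law has no finite
realisation, and that the size of a realisation can be forced to infinity as
$\varepsilon\to0$.

\subsection{Outline.}
Section~\ref{sec:background} introduces circuits, passive systems, and the two
classical results on superpositions that we use. Section~\ref{sec:cascades}
gives the superposition theorem, and Section~\ref{sec:synthesis} converts it
into circuits. Examples follow in Section~\ref{sec:examples}. The longer
constructions and verifications are carried out in Appendix~\ref{sec:proofs}.

\subsection{Notation.}
We write:
\begin{itemize}
  \item $|x|$ for the Euclidean norm, $x\cdot y$ for the inner product, and
    $\|A\|$ for the operator norm.
  \item $u\oplus w$ for the map $(x,y)\mapsto(u(x),w(y))$.
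  \item $C$ for a positive constant, which in the proofs may change from line
    to line.
\end{itemize}
Smooth means $C^\infty$.

\section{Background}\label{sec:background}

\subsection{Circuits as decorated cospans.}
A \define{circuit} on a finite set $N$ of nodes consists of a real
skew-symmetric matrix $J=(J_{kl})_{k,l\in N}$ and, for each node $k$, a
capacitance $c_k\ge0$ and a continuous \define{characteristic}
$\rho_k\colon\R\to\R$ with $t\rho_k(t)\ge0$. A positive entry $J_{kl}$ is a
gyrator from $k$ to $l$. Circuits push forward along functions $N\to N'$ by
summing all these data over fibres, and they can be placed side by side. This
is a lax braided monoidal functor
$(\mathrm{FinSet},+)\to(\mathrm{Set},\times)$, so by \cite[Theorem~3.4]{Fo}
cospans decorated by circuits form a hypergraph category.

The nodes in the image of the legs of a cospan are its \define{terminals}, and
the others are \define{internal}. The equations of a circuit are
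\begin{equation}\label{eq:circuit}
  c_k\dot v_k+\rho_k(v_k)+\sum_l J_{kl}v_l=
  \begin{cases} i_k&\text{if $k$ is a terminal,}\\
  0&\text{if $k$ is internal.}\end{cases}
\end{equation}
When composition identifies nodes, it equates their voltages and adds the left
sides of their equations.

We place capacitors only at internal nodes. A circuit is \define{well-posed}
if, for every choice of voltages at the terminals and at the nodes with
$c_k>0$, the equations at the remaining nodes have exactly one solution. It is
\define{lossy} if there are $0<a\le b$ with
\[
  at^2\le t\rho_k(t)\le bt^2\qquad\text{for all $k$ and $t$},
\]
and \define{resistive} if all $c_k$ vanish. In a well-posed resistive circuit
with $n$ terminals, the terminal currents are a function
$G\colon\R^n\to\R^n$ of the terminal voltages, called its \define{law}. In
general the \define{behaviour} of a circuit is the set of terminal voltages and
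currents $(v,i)$ of those continuous solutions of \eqref{eq:circuit} on
$[0,\infty)$ whose capacitor voltages are $C^1$ and start at zero.

\subsection{Passive systems.}
A \define{system} with $d$ states and $n$ terminals is a pair of equations
\[
  \dot x=f(x,v),\qquad i=h(x,v),\qquad x\in\R^d,\quad v,i\in\R^n,
\]
where $f$ and $h$ are continuous and $|f|,|h|\le C(|x|+|v|)$. Its
\define{behaviour} is the set of continuous pairs $(v,i)$ on $[0,\infty)$ that
arise from a solution with $x(0)=0$. We do not assume that solutions are
unique. The system is \define{strictly passive} if there are $\varepsilon>0$
and a $C^1$ storage function $H\ge0$, with $H(0)=0$ and $|\nabla H(x)|\le C|x|$,
such that
\begin{equation}\label{eq:passive}
  \nabla H(x)\cdot f(x,v)\le v\cdot h(x,v)-\varepsilon\big(|x|^2+|v|^2\big).
\end{equation}

\subsection{Superpositions.}
A \define{formula} on $\R^n$ is a finite list of functions
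\[
  s_p=x_p\quad(p\le n),\qquad
  s_j=\varphi_j\Big(\sum_{l<j}a_{jl}s_l\Big)\quad(n<j\le M),
\]
where the \define{coefficients} $a_{jl}$ are real and each
$\varphi_j\colon\R\to\R$ is continuous and nondecreasing. It computes the
function $s_M$.

Kolmogorov \cite{Ko} proved that every continuous real function on a cube in
$\R^n$ has the form $\sum_{q=0}^{2n}g_q\big(\sum_{p=1}^n\psi_{pq}(x_p)\big)$
with $g_q$ and $\psi_{pq}$ continuous. Bary \cite{Ba} proved that every
continuous function on a compact interval is a sum of three composites
$\alpha\circ\beta$ of absolutely continuous functions. An absolutely continuous
function is a difference of two continuous nondecreasing ones, and these extend
to $\R$. Substituting each of these statements into the preceding one gives the
following.

\begin{lemma}\label{lem:KB}
For each $n$ there is a fixed array of coefficients such that every continuous
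real function on a compact cube in $\R^n$ is computed there by a formula with
these coefficients.
\end{lemma}

A function computed by a formula in which all $\varphi_j$ are smooth will be
called a \define{smooth superposition}; for maps into $\R^m$ we apply the term
coordinatewise. Every smooth $\varphi$ is a difference of smooth nondecreasing
functions, since $\varphi'=(1+\varphi'+\varphi'^2)-(1+\varphi'^2)$. So smooth
superpositions are just the functions generated from the coordinates by
addition and by smooth functions of one variable. As $2st=(s+t)^2-s^2-t^2$, they
include the polynomials and are closed under products. They are also closed
under composition and partial differentiation.

\section{Passive superpositions}\label{sec:cascades}

We first set circuits aside and study computations that never increase the
norm.

\begin{definition}
A \define{gate} is a continuous function $\sigma\colon\R\to\R$ such that
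$|\sigma(t)|\le|t|$ and $t+\sigma(t)$ is nondecreasing. A \define{cascade} is a
map between Euclidean spaces of the form
\[
  \Phi=K_\ell\circ\Sigma_\ell\circ K_{\ell-1}\circ\dots\circ\Sigma_1\circ K_0,
\]
where each $K_j$ is linear with $\|K_j\|\le1$ and each $\Sigma_j$ is a direct
sum of gates. The list $(K_0,\dots,K_\ell)$ is its \define{skeleton}. For
$c>0$, a map \define{has cost $c$} if it is $c$ times a cascade.
\end{definition}

The monotonicity condition will ensure that each gate comes from a resistor
whose current is a function of its voltage. Costs are upper bounds: a map $u$
of cost $c$ has every larger cost, and satisfies $|u(x)|\le c|x|$.

\begin{lemma}\label{lem:rules}
A linear map of norm at most $c$ has cost $c$. So does a continuous function
$\varphi\colon\R\to\R$ with $|\varphi(t)|\le c|t|$ and $ct+\varphi(t)$
nondecreasing. If $u$ and $w$ have costs $c$ and $c'$ then, whenever they are
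defined,
\[
  w\circ u,\qquad u\oplus w,\qquad u+w
\]
have costs $cc'$, $\max(c,c')$ and $c+c'$ respectively. The resulting skeletons
depend only on the given skeletons and on $c,c'$.
\end{lemma}

\begin{proof}
The first two claims restate the definition. Cascades are closed under
composition and, after padding with identities, under direct sums. For
$\lambda>0$ the map $\Phi_\lambda(x)=\lambda\Phi(x/\lambda)$ is a cascade with
the same skeleton as $\Phi$. Write $u=c\Phi$ and $w=c'\Psi$. Then
$w\circ u=cc'\,\Psi_{1/c}\circ\Phi$, and the claim about direct sums is clear.
For the sum, put $a=\sqrt{c/(c+c')}$ and $b=\sqrt{c'/(c+c')}$. The composite of
$x\mapsto(ax,bx)$, then $\Phi_a\oplus\Psi_b$, then $(y,z)\mapsto ay+bz$, is a
cascade, and it equals $a^2\Phi+b^2\Psi=(u+w)/(c+c')$.
\end{proof}

In particular $\varphi$ has cost $c$ if $|\varphi(t)|\le c|t|$ and $\varphi$ is
either continuous and nondecreasing, or $c$-Lipschitz.

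We need two further lemmas, proved in Appendices~\ref{app:exact} and
\ref{app:approx}. The first is exact but loses a constant factor. The second
loses almost nothing but is approximate.

\begin{lemma}\label{lem:exact}
For each $n$ there is a constant $C_n$ such that every continuous
$g\colon\R^n\to\R$ with $|g(x)|\le|x|$ has cost $C_n$, with a skeleton
depending only on $n$.
\end{lemma}

Summing over coordinates, every continuous $u\colon\R^n\to\R^m$ with
$|u(x)|\le\eta|x|$ has cost $mC_n\eta$.

\begin{lemma}\label{lem:approx}
Let $0<\eta\le1$, and let $F\colon\R^n\to\R^n$ be continuous with
$|F(x)|\le|x|$. There is a map $u$ of cost $1+\eta$, with a skeleton depending
only on $n$ and $\eta$, such that $|u(x)-F(x)|\le\eta|x|$ for all $x$.
\end{lemma}

\begin{remark}
Evaluating a formula dissipates nearly all of a signal, so
Lemma~\ref{lem:approx} needs a different mechanism. We spend a small fraction
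of the signal on computation, and use the result to move the rest of it to a
nearby point of a discrete set in general position. A gate can change the sign
of a number at no loss, and general position lets us use such sign changes to
reflect each point of the discrete set to its own target without moving the
others. Continuity forces this scheme to fail on some inputs. We therefore
divide the signal among many copies, arranged so that only a few fail at any
one input. Staggering grids in this way is a device from Kolmogorov's proof.
\end{remark}

\begin{theorem}\label{thm:cascade}
Let $0<\theta<1$. Every continuous $F\colon\R^n\to\R^n$ with
$|F(x)|\le\theta|x|$ is a cascade, with a skeleton depending only on $n$ and
$\theta$.
\end{theorem}

\begin{proof}
Choose $0<\eta\le1$ with $\theta(1+\eta+nC_n\eta)\le1$.
Lemma~\ref{lem:approx} approximates $F/\theta$ by a map $u$ of cost $1+\eta$.
By Lemma~\ref{lem:exact} the error $F/\theta-u$ has cost $nC_n\eta$. Adding the
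two and multiplying by $\theta$ shows that $F$ has cost $1$.
\end{proof}

\section{Synthesis of circuits}\label{sec:synthesis}

We now represent cascades by decorated cospans, so that composition of maps
becomes composition of cospans. The representation is a nodal version of the
familiar description of circuits by incident and reflected waves; see for
example \cite{Fe}.

\begin{theorem}\label{thm:static}
A map $G\colon\R^n\to\R^n$ is the law of a well-posed lossy resistive circuit
if and only if it is continuous and there are $C,\varepsilon>0$ with
\begin{equation}\label{eq:sector}
  |G(v)|\le C|v|,\qquad v\cdot G(v)\ge\varepsilon|v|^2
  \qquad\text{for all }v.
\end{equation}
In that case the characteristics may be taken Lipschitz, and the nodes and the
matrix $J$ may be taken to depend only on $n$, $C$ and $\varepsilon$.
\end{theorem}

\begin{proof}
Suppose $G$ is such a law, and let $w$ be the vector of internal voltages.
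Multiply each internal equation by its voltage and add. As $J$ is skew, this
gives $a|w|^2\le\|J\|\,|w|\,|v|$. Thus $w$ is a locally bounded function of $v$
with closed graph, so it is continuous. Hence $G$ is continuous and
$|G(v)|\le C|v|$. Adding over all nodes instead gives
$v\cdot G(v)=\sum_{k\in N}v_k\rho_k(v_k)\ge a|v|^2$.

Conversely assume \eqref{eq:sector}, and put $\lambda=C^2/\varepsilon$ and
$F=\id-G/\lambda$. Then $|F(v)|^2\le(1-\varepsilon^2/C^2)|v|^2$. By
Theorem~\ref{thm:cascade}, $F/\theta$ is a cascade for some $\theta<1$
depending only on $C$ and $\varepsilon$. If it has $\ell$ layers of gates,
write $\theta=\kappa^{2\ell+1}$ and distribute the factors $\kappa$ among all
the layers, conjugating gates by dilations as in Lemma~\ref{lem:rules}. This
expresses $F$ as a cascade in which every $\|K_j\|\le\kappa<1$, and every gate
is $\kappa$ times a gate.

\emph{Linear laws.} Let $Y$ be a square matrix with $v\cdot Yv\ge a|v|^2$,
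where $a\ge0$. Write $Y=J_0+aI+BB^\tp$ with $J_0$ skew, and take
\[
  J=\begin{pmatrix}J_0&B\\-B^\tp&0\end{pmatrix},
\]
with characteristic $at$ at the terminals and $t$ at the internal nodes. The
internal equations say $w=B^\tp v$, so this circuit is well-posed with law $Y$.

\emph{Transmission.} Say that a well-posed resistive circuit, with $p$ input
terminals and $q$ further output terminals, \define{transmits}
$\Phi\colon\R^p\to\R^q$ if its law is
\[
  (x,y)\longmapsto\big(x,\;y-2\Phi(x)\big).
\]
If we compose it with a circuit transmitting $\Psi$, the equations at the
shared nodes are $(y-2\Phi(x))+y=0$, with the unique solution $y=\Phi(x)$. So
the composite is well-posed and transmits $\Psi\circ\Phi$. The monoidal product
transmits the direct sum.

A linear map $K$ with $\|K\|\le\kappa$ is transmitted by a lossy linear circuit
as above, because $|x|^2+|y|^2-2y\cdot Kx\ge(1-\kappa)(|x|^2+|y|^2)$.

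Next let $\sigma$ be $\kappa$ times a gate, and put $s=\id+\sigma$. The
function $s(t)-(1-\kappa)t$ is nondecreasing, so $s$ is a homeomorphism of $\R$
with Lipschitz inverse. The function $\rho=2s^{-1}-\id$ is Lipschitz, and
\[
  \frac{1-\kappa}{1+\kappa}\,t^2\le t\rho(t)\le\frac{1+\kappa}{1-\kappa}\,t^2.
\]
The linear map
\[
  (x,w,y)\longmapsto(x,\;w-2x,\;y-2w+2x)
\]
has quadratic form $(x-w+y)^2$, so it is a law as above with $a=0$. Give the
node $w$ the characteristic $\rho$ and make it internal. Its equation
$\rho(w)+w-2x=0$ has the unique solution $w=x+\sigma(x)$. The resulting circuit
transmits $\sigma$, and its matrix $J$ does not depend on $\sigma$.

\emph{Assembly.} Composing these pieces gives a circuit that transmits $F$. It
is lossy, since each terminal of a gate is shared with a lossy linear stage.
Merge each input terminal with the corresponding output terminal, using the
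Frobenius structure of the cospan category. The law becomes
$2v-2F(v)=2G(v)/\lambda$. Finally multiply $J$ and all characteristics by
$\lambda/2$.
\end{proof}

We come to the main theorem. Reactance extraction requires the stored energy to
be a quadratic function of the capacitor voltages. We arrange this with one
additional state that keeps account of the available energy, in the manner of
the energy tanks of passivity-based control \cite{DS}.

\begin{theorem}\label{thm:main}
A set of trajectories is the behaviour of a well-posed lossy circuit if and
only if it is the behaviour of a strictly passive system. If the system has $d$
states, the circuit may be taken to have $d+1$ unit capacitors and Lipschitz
characteristics.
\end{theorem}

\begin{proof}
Given such a circuit, remove its capacitors and regard their nodes as extra
terminals, with voltages $z$. By Theorem~\ref{thm:static} the resulting law
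$(G_1,G_2)$ is continuous and satisfies \eqref{eq:sector}. The original circuit
is the system $c_k\dot z_k=-G_1(z,v)_k$, $i=G_2(z,v)$, and \eqref{eq:passive}
holds with $H=\frac12\sum c_kz_k^2$.

Conversely, given a strictly passive system, we construct in
Appendix~\ref{app:tank} a continuous map $G=(G_1,G_2)$ on $\R^{d+1}\times\R^n$
that satisfies \eqref{eq:sector} and for which
\begin{equation}\label{eq:extracted}
  \dot z=-G_1(z,v),\qquad i=G_2(z,v)
\end{equation}
has the same behaviour. Realise $G$ by Theorem~\ref{thm:static}, attach unit
capacitors to the first $d+1$ terminals, and make these nodes internal.
\end{proof}

The resistors obtained from Lemma~\ref{lem:KB} need not be smooth, even if the
system is. When the system is given by explicit expressions we can do without
that lemma.

\begin{theorem}\label{thm:smooth}
\leavevmode
\begin{enumerate}
\item[(a)] Let $X\subset\R^n$ be compact with $0\in X$. Let
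  $G\colon\R^n\to\R^n$ be a smooth superposition such that $G(0)=0$, the matrix
  $DG(0)+DG(0)^\tp$ is positive definite, and $v\cdot G(v)>0$ on
  $X\setminus\{0\}$. Then some well-posed lossy resistive circuit with smooth
  characteristics has a smooth law equal to $G$ on $X$.
\item[(b)] Let $f,h,H$ be polynomial and vanish at the origin. Suppose that
  \eqref{eq:passive} and $H(x)\ge\varepsilon|x|^2$ hold on a closed ball $X$
  about the origin of $\R^d\times\R^n$. Then there is a well-posed lossy
  circuit, with smooth characteristics and $2d+1$ unit capacitors, with the
  following property. Starting from rest, under any continuous input $v$, it
  draws the same current as the system $(f,h)$ for as long as $(x,v)$ remains
  in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), compactness gives \eqref{eq:sector} on $X$. So for large $\lambda$
there is $\theta<1$ such that $F=\id-G/\lambda$ satisfies $|F(x)|\le\theta|x|$
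on $X$ and $\|DF(0)\|\le\theta$. Appendix~\ref{app:smooth} shows that any
smooth superposition with these properties agrees on $X$ with a cascade of
smooth gates. Use this in place of Theorem~\ref{thm:cascade} in the proof of
Theorem~\ref{thm:static}. Each $s=\id+\sigma$ is then smooth with
$s'\ge1-\kappa$, so each characteristic is smooth. Part (b) is deduced from (a)
in Appendix~\ref{app:poly}.
\end{proof}

\section{Examples}\label{sec:examples}

We give a general family covered by the main theorem, and then a single
polynomial law that shows the limits of passive synthesis.

\subsection{Port-Hamiltonian systems.}
Let $H\ge0$ be $C^1$, with $H(0)=0$ and
$C^{-1}|x|\le|\nabla H(x)|\le C|x|$. Consider
\[
  \dot x=\big(S(x)-R(x)\big)\nabla H(x)+B(x)v,\qquad
  i=B(x)^\tp\nabla H(x)+\varepsilon v,
\]
where $S,R,B$ are bounded continuous matrix functions, $S$ is skew, and $R$ is
uniformly positive definite. This system is strictly passive. Its energy may
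couple all the states, and its interconnection matrices may vary with the
state. Theorem~\ref{thm:main} says that neither feature can be detected at the
terminals. The same behaviour arises from a quadratic energy, a constant
interconnection matrix, and dissipation that acts on one variable at a time.

A polynomial example is the damped rigid body driven by a torque $v$,
\[
  \Lambda\dot\omega=(\Lambda\omega)\times\omega-\varepsilon\omega+v,\qquad
  i=\omega+\varepsilon v,
\]
with positive definite inertia matrix $\Lambda$ and
$H=\frac12\omega\cdot\Lambda\omega$. By Theorem~\ref{thm:smooth}(b), on any
bounded range and for any $\varepsilon>0$ it has an exact electrical analogue
with smooth resistors and no power supply.

\subsection{A modulated gyrator.}
For $\varepsilon\ge0$ let
\[
  G_\varepsilon(v_1,v_2)=\varepsilon(v_1,v_2)+(-v_1v_2,\;v_1^2).
\]
This describes a gyrator whose coefficient is one of its own voltages, together
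with a leak. We have $v\cdot G_\varepsilon(v)=\varepsilon|v|^2$, so for
$\varepsilon>0$ Theorem~\ref{thm:smooth}(a) realises $G_\varepsilon$ on any
ball. The next result assumes neither well-posedness nor lossiness.

\begin{proposition}
Suppose a resistive circuit on $N$ has, for each $s\in[0,1]$, a solution with
terminal voltages $(s,-1)$ and terminal currents $G_\varepsilon(s,-1)$. Then
$2^{|N|+1}\sqrt\varepsilon\ge1$. In particular the lossless law $G_0$ has no
finite resistive realisation.
\end{proposition}

\begin{proof}
Choose one solution for each $s$, and record which of its node voltages are
nonnegative. Suppose $s$ and $s'$ give the same record, with node voltages $v$
and $v'$. Multiply the equations for each solution by the voltages of the
other, and add. The terms involving $J$ cancel, leaving
\[
  2\varepsilon(1+ss')-(s-s')^2
  =\sum_{k\in N}\big(v_k\rho_k(v'_k)+v'_k\rho_k(v_k)\big)\ge0.
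\]
So $[0,1]$ is covered by $2^{|N|}$ sets of diameter at most
$2\sqrt\varepsilon$.
\end{proof}

Thus, unlike in the linear theory, passivity alone is not sufficient, and the
graph in Theorem~\ref{thm:static} must depend on the margin of passivity.

\appendix
\section{Appendix: Proofs}\label{sec:proofs}

Here we prove the two lemmas of Section~\ref{sec:cascades}, construct the extra
state used in Theorem~\ref{thm:main}, and make the changes needed for smooth
resistors. Lemma~\ref{lem:rules} is used throughout without comment.

\subsection{Exact computation at a fixed cost.}\label{app:exact}

We prove Lemma~\ref{lem:exact}. Let $\nu(x)=\sum_p|x_p|$, which has cost $n$.
For $k\in\Z$ put $b_k=2^{k+4}$ and
\[
  W_k=\{x:2^{k-2}\le\nu(x)\le2^{k+2}\},\qquad
  W'_k=\{x:2^{k-1}\le\nu(x)\le2^{k+1}\}.
\]
Then $|x|\le b_k/2$ on $W_k$. A dyadic partition of unity in the variable $\nu$
writes $g$ as a sum of five continuous functions bounded by $|x|$, each
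vanishing outside $\bigcup_{k\in S}W'_k$ for one residue class $S$ modulo $5$.
It suffices to treat one of these, which we again call $g$. From now on $k$
ranges over $S$, so the compact sets $W_k$ are disjoint.

\emph{A bias.} Choose a continuous nondecreasing $\beta$ that vanishes on
$(-\infty,0]$, equals $b_k$ on $[2^{k-2},2^{k+2}]$, and increases only on the
intervals $[2^{k-3},2^{k-2}]$. Then $|\beta(t)|\le2^7|t|$. So
$b=\beta\circ\nu$ has cost $2^7n$, and $b=b_k$ on $W_k$. This lets one gate act
independently on the different $W_k$, in the following sense.
\begin{quote}
$(*)$ Let $u\colon\R^n\to\R$ have cost $c$. For each $k$ let $\psi_k$ be
continuous and nondecreasing, and suppose $|u|\le b_k/2$ and
$|\psi_k\circ u|\le b_k/2$ on $W_k$. Then some function of cost
$8c+9\cdot2^7n$ equals $\psi_k\circ u$ on $W_k$ for every $k$.
\end{quote}
To see this, let $I_k$ be the smallest closed interval containing $u(W_k)$.
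Both $I_k$ and $\psi_k(I_k)$ lie in $[-b_k/2,b_k/2]$. Successive $b_k$ differ
by a factor of at least $32$. So there is a continuous nondecreasing $\varphi$
that vanishes on $(-\infty,0]$, increases only on the intervals
$[b_k/4,2b_k]$, and satisfies
\[
  \varphi(2b_k)=2b_k,\qquad \varphi(b_k+t)=b_k+\psi_k(t)\quad(t\in I_k).
\]
Then $|\varphi(t)|\le8|t|$, and $\varphi\circ(b+u)-b$ is the required function.

\emph{Evaluation.} By Lemma~\ref{lem:KB}, on each $W_k$ the function $g$ is
computed by a formula, with functions $\varphi_{j,k}$, intermediate values
$s_{j,k}$, and coefficients $a_{jl}$ independent of $k$. Choose $\delta_k>0$ so
small that, for all $j$, both $\delta_k|s_{j,k}|$ and
$\delta_k|\sum_la_{jl}s_{l,k}|$ are at most $b_k/2$ on $W_k$.

We construct functions $S_j$ of finite cost with $S_j=\delta_ks_{j,k}$ on every
$W_k$. For $j\le n$, apply $(*)$ with $u=x_j$ and $\psi_k(t)=\delta_kt$. For
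$j>n$, apply it with $u=\sum_{l<j}a_{jl}S_l$ and
$\psi_k(t)=\delta_k\varphi_{j,k}(t/\delta_k)$. The last function $S_M$ has some
cost $c$ determined by the coefficients.

Now $S_M/c$ has cost $1$. Apply $(*)$ to it once more, with
$\psi_k(t)=ct/\delta_k$; this is allowed because $|g|\le|x|\le b_k/2$ on $W_k$.
We obtain a function $w$ of cost $8+9\cdot2^7n$ that equals $g$ on every $W_k$.
This cost no longer depends on the formula.

\emph{Removing unwanted values.} Both $b$ and $b+w$ have cost
$A=8+10\cdot2^7n$. Choose a function $\tau$, with an absolute Lipschitz
constant, that vanishes on each $[2^{k-1},2^{k+1}]$ and equals $t$ outside the
intervals $[2^{k-2},2^{k+2}]$. Put $T=A\,\tau\circ\nu$ and $R(t)=\max(t,0)$.
We claim that
\begin{equation}\label{eq:mask}
  g=R\circ(b+w-T)-R\circ(b-T).
\end{equation}
On $W'_k$ we have $T=0$ and both arguments of $R$ are at least $b_k/2$, so the
right side is $w=g$. On $W_k\setminus W'_k$ we have $w=g=0$, so the two terms
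cancel. Everywhere else $g=0$ and $T=A\nu\ge A|x|$, so both terms vanish.

This proves \eqref{eq:mask}, whose right side has a cost depending only on $n$.
The function $g$ has influenced only the choice of gates, so the skeleton also
depends only on $n$.\qed

\subsection{Approximation at almost no cost.}\label{app:approx}

We prove Lemma~\ref{lem:approx}. Put $m=2n$, let $\iota\colon\R^n\to\R^m$ be
the inclusion of the first $n$ coordinates, and let $\pi=\iota^\tp$. Define
\[
  \widehat F(x)=\Big(F(x),\sqrt{|x|^2-|F(x)|^2},0,\dots,0\Big)\in\R^m.
\]
Then $|\widehat F(x)|=|x|$ and $\pi\widehat F=F$, so it suffices to approximate
$\widehat F$. We use a small mesh $\Delta\in(0,1]$, a large integer $N\ge2$,
and a large period $P\in\Delta\Z$, with $P$ chosen last. Constants $C$ depend
only on $n$.

\emph{Staggered grids.} For $j=1,\dots,N$, remove from $\R$ the open intervals
\[
  \Big(\Delta\big(l+\tfrac{j-1}N\big),\;\Delta\big(l+\tfrac jN\big)\Big),
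  \qquad l\in\Z.
\]
Call a product of the remaining closed intervals a \define{$j$-cell}. Each real
number is removed for at most one $j$. Let $\mathbb S$ be the unit sphere of
$\R^m$, and for $x\ne0$ put
\[
  \Gamma(x)=\big(\log|x|,\;\iota x/|x|,\;\widehat F(x)/|x|\big)
  \in\R\times\mathbb S\times\mathbb S.
\]
Let $E_j$ be the set of $x\ne0$ for which $\Gamma(x)$ lies in a $j$-cell. It is
closed in $\R^n\setminus\{0\}$, and each $x\ne0$ lies in all but at most $2m+1$
of the sets $E_j$.

\emph{Points in general position.} Fix $j$, and let $Q_1,\dots,Q_M$ be the
nonempty intersections of $\mathbb S\times\mathbb S$ with $j$-cells of
$\R^{2m}$. Choose $(p_a,q_a)\in\mathbb S\times\mathbb S$ within distance
$\Delta$ of $Q_a$, with $p_a\ne q_a$, and put $\xi_a=(p_a-q_a)/|p_a-q_a|$.
Reflection in the hyperplane $\xi_a^\perp$ exchanges $p_a$ and $q_a$, and
$\xi_a\cdot p_a=-\xi_a\cdot q_a>0$. We require that
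\begin{equation}\label{eq:generic}
  |\xi_a\cdot z|\notin\{0\}\cup e^{\Delta\Z}\,(\xi_a\cdot p_a)
  \qquad\text{for }z\in\{p_{a'},q_{a'}\},\ a'\ne a.
\end{equation}
For fixed $p_a,q_a$ this excludes countably many hyperplane sections of
$\mathbb S$, which form a null set because $m\ge2$. So almost every choice
satisfies \eqref{eq:generic}. Having made these choices for all $j$, let
$\gamma\in(0,1]$ be a common lower bound for all the numbers
$|\xi_a\cdot p_{a'}|$ and $|\xi_a\cdot q_{a'}|$, including those with $a'=a$.

\emph{Rounding.} Let $x\in E_j$, say $\Gamma(x)\in I\times Q_a$ with $I$ a
$j$-cell of $\R$. Let $t$ be the largest element of $\Delta\Z$ not exceeding
$\min I$, so that $|t-\log|x||\le2\Delta$, and put $r_j(x)=e^tp_a$. This map is
locally constant on $E_j$, and
\begin{equation}\label{eq:round}
  |r_j(x)-\iota x|\le C\Delta|x|,\qquad |e^tq_a-\widehat F(x)|\le C\Delta|x|.
\end{equation}
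Apply Tietze's theorem to $(r_j(x)-\iota x)/|x|$ on $\R^n\setminus\{0\}$, and
set $r_j(0)=0$. This extends $r_j$ continuously to $\R^n$ while keeping the
first inequality. By Lemma~\ref{lem:exact}, $r_j=\iota+(r_j-\iota)$ has cost
$1+C\Delta$.

\emph{Changing signs.} Let $T_a$ consist of the numbers $e^t|\xi_a\cdot z|$,
where $t\in\Delta\Z$ and $z$ is any of the points $p_{a'},q_{a'}$. Let
$T_a^*=e^{\Delta\Z}(\xi_a\cdot p_a)$. These sets are locally finite in
$(0,\infty)$ and invariant under multiplication by $e^P$. A gate may rise
steeply but can only fall slowly, so we reserve room for it to fall. Put
\[
  B=\log(1+2P^2),\qquad Z_j=\frac{jP}{N}+[0,B]+P\Z,
\]
with $P>B$. We construct an odd function $\omega_a$, of cost
$(1+P^{-2})^{2P/\Delta}$, such that for $s\in T_a$ with $\log s\notin Z_j$,
\begin{equation}\label{eq:signs}
  \omega_a(s)=\begin{cases}-s&\text{if }s\in T_a^*,\\
  s&\text{otherwise.}\end{cases}
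\end{equation}

Let $(y,y')$ be a maximal interval of positive numbers whose logarithms avoid
$Z_j$, so that $e^Py=e^By'$. For $\tau\in(y,y')\setminus T_a$ define a
continuous function $f_\tau$ on $[y,e^Py]$ as follows. It equals $-s$ up to
$\tau$. It then rises linearly, over a short interval missing $T_a$, to meet
the function $s$, which it follows up to $y'$. Finally it falls linearly from
the value $y'$ to the value $-e^Py$. Extend $f_\tau$ to an odd function with
$f_\tau(e^Ps)=e^Pf_\tau(s)$. Then $|f_\tau(s)|\le|s|$, and its least slope is
\[
  -\frac{e^B+1}{e^B-1}=-(1+P^{-2}).
\]
So $f_\tau$ has cost $1+P^{-2}$. Suppose $\tau<\tau'$ enclose exactly one point
$s_0$ of $T_a$. Among the points of $T_a$ with logarithm outside $Z_j$, the
composite $f_{\tau'}\circ f_\tau$ negates those in $e^{P\Z}s_0$ and fixes the
rest. The interval $(y,y')$ contains at most $P/\Delta$ points of $T_a^*$.
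Composing one such pair for each of them gives $\omega_a$.

\emph{Reflections.} Define
\[
  R_a(z)=z+\big(\omega_a(\xi_a\cdot z)-\xi_a\cdot z\big)\xi_a,\qquad
  u_j=R_M\circ\dots\circ R_1\circ r_j.
\]
In suitable orthonormal coordinates $R_a$ is $\omega_a\oplus\id$. Hence $u_j$
has cost
\begin{equation}\label{eq:cost}
  (1+C\Delta)(1+P^{-2})^{2MP/\Delta}.
\end{equation}
Call $j$ \define{good} for $x$ if $x\in E_j$ and $\log|x|$ is at distance more
than $2\Delta+\log(1/\gamma)$ from $Z_j$. In that case $r_j(x)=e^tp_a$ as
above, and the logarithms of all the numbers $e^t|\xi_{a'}\cdot p_a|$ and
$e^t|\xi_{a'}\cdot q_a|$ avoid $Z_j$. By \eqref{eq:generic} and
\eqref{eq:signs}, $R_a$ sends $e^tp_a$ to $e^tq_a$, while every other $R_{a'}$
fixes both points. So $u_j(x)=e^tq_a$, and \eqref{eq:round} gives
$|u_j(x)-\widehat F(x)|\le C\Delta|x|$.

\emph{Averaging.} Choose $\Delta$ so that $C\Delta\le\eta/2$ in the last
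estimate and in \eqref{eq:cost}, and choose $N$ with $3(2m+2)/N\le\eta/2$. The
numbers $M$ and $\gamma$ do not depend on $P$. So for large $P$ every $u_j$ has
cost $1+\eta$, and in particular $|u_j(x)-\widehat F(x)|\le3|x|$ for all $x$.
Since $B/P\to0$, for large $P$ the closed neighbourhoods of radius
$2\Delta+\log(1/\gamma)$ of $Z_1,\dots,Z_N$ are also disjoint. Then all but at
most $2m+2$ indices are good for any given $x\ne0$. The average
$u=\frac1N\sum_ju_j$ has cost $1+\eta$, and
\[
  |u(x)-\widehat F(x)|\le\Big(C\Delta+\frac{3(2m+2)}N\Big)|x|\le\eta|x|.
\]
The map $F$ enters only through the maps $r_j$, whose skeletons are independent
of $F$ by Lemma~\ref{lem:exact}.\qed

\subsection{The extra state.}\label{app:tank}

Let $(f,h)$ be strictly passive. Add a small multiple of $|x|^2$ to $H$ and
halve $\varepsilon$. Then $V=\sqrt{2H}$ satisfies $C^{-1}|x|\le V(x)\le C|x|$.
It is $C^1$ away from $0$ with bounded gradient, so it has a Lipschitz constant
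$\Lambda$.

We first work on the set $\Omega=\{(x,r,v):r\ge V(x)\}$, where $|x|\le Cr$.
Choose $K$ with $\Lambda|f|\le K(r+|v|)$ on $\Omega$. Choose
$0<\varepsilon'\le\varepsilon/2$ with $\varepsilon'V^2\le\varepsilon|x|^2$, and
put
\[
  p=v\cdot h(x,v)-\varepsilon'(r^2+|v|^2).
\]
By \eqref{eq:passive},
\begin{equation}\label{eq:p}
  p\ \ge\ \nabla H\cdot f+\tfrac\varepsilon2|v|^2-\varepsilon'(r^2-V^2)
  \ \ge\ \tfrac\varepsilon2|v|^2-Cr(r+|v|).
\end{equation}
Define $g=\min\{K(r+|v|),\,p/r\}$ for $r>0$, and $g=K|v|$ for $r=0$. By
\eqref{eq:p} we have $|g|\le C(r+|v|)$ and $rg\le p$ on $\Omega$. Moreover
$p/r\to+\infty$ when $r\to0$ and $v$ tends to a nonzero limit. So $g$ is
continuous on $\Omega$.

For any $C^1$ curve $x(t)$ and any $v(t)$, we have almost everywhere
\begin{equation}\label{eq:barrier}
  \frac{d}{dt}V(x)\le g(x,V(x),v)+\Lambda|\dot x-f(x,v)|.
\end{equation}
Indeed, where $x\ne0$ the quantity $\nabla V\cdot f=\nabla H\cdot f/V$ is at
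most each of the two terms defining $g(x,V(x),v)$, by the choice of $K$ and by
\eqref{eq:p}. Where $x=0$, the left side is at most $\Lambda|\dot x|$, and
$\Lambda|f|\le K|v|=g$.

Use the coordinates $y=(\delta x,r,v)$, and put $G_0(y)=(-\delta f,-g,h)$ on
$\Omega$. For a small fixed $\delta>0$ there is $\varepsilon''>0$ with
\[
  y\cdot G_0(y)=-\delta^2x\cdot f-rg+v\cdot h
  \ge\varepsilon'(r^2+|v|^2)-C\delta^2r(r+|v|)\ge\varepsilon''|y|^2.
\]
To extend $G_0$, let $\zeta=\max(V(x)-r,0)$, so that $\zeta\le C|y|$. Let $y^+$
be the point of $\Omega$ obtained from $y$ by replacing $r$ with $r+\zeta$.
Define
\[
  G(y)=G_0(y^+)+\mu\zeta\,\frac y{|y|},\qquad G(0)=0.
\]
This map is continuous, and $|G(y)|\le C|y|$. Since $|y-y^+|=\zeta$ and
$|G_0(y^+)|\le C|y|$, for large $\mu$ we have
\[
  y\cdot G(y)\ge\varepsilon''|y^+|^2+\zeta|y|.
\]
One of $|y^+|$ and $\zeta$ is at least $|y|/2$, so $G$ satisfies
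\eqref{eq:sector}.

With $z=(\delta x,r)$, equations \eqref{eq:extracted} read
\[
  \dot x=f-\frac{\mu\zeta x}{|y|},\qquad
  \dot r=g(x,r+\zeta,v)-\frac{\mu\zeta r}{|y|},\qquad
  i=h+\frac{\mu\zeta v}{|y|}.
\]
Along a solution, $\zeta$ is locally Lipschitz in time, and \eqref{eq:barrier}
gives $\dot\zeta\le C\zeta$ almost everywhere. If the solution starts from
rest, then $\zeta\equiv0$ by Gr\"onwall's inequality. So $(x,v,i)$ solves the
original system.

Conversely, let $(x,v,i)$ solve the original system from rest. The equation
$\dot r=g(x,\max(r,V(x)),v)$ with $r(0)=0$ has a solution on $[0,\infty)$, by
Peano's theorem and linear growth. Now \eqref{eq:barrier} gives
$\dot\zeta\le0$ almost everywhere. So $\zeta\equiv0$, and we have a solution of
\eqref{eq:extracted}. The two behaviours are therefore equal.\qed

\subsection{Smooth cascades.}\label{app:smooth}

Say that a map has \define{smooth cost} $c$ if it is $c$ times a cascade of
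smooth gates. Such maps are smooth superpositions, and Lemma~\ref{lem:rules}
holds for smooth costs when $\varphi$ is smooth. Fix a compact set
$X\subset\R^n$ containing $0$.

\begin{lemma}\label{lem:exactsmooth}
There is a constant $C'_n$, depending only on $n$, with the following property.
If a smooth superposition $g$ satisfies $|g(x)|\le|x|$ on $X$ and vanishes at
all points of $X$ near $0$, then it agrees on $X$ with a function of smooth
cost $C'_n$.
\end{lemma}

\begin{proof}
We adapt Appendix~\ref{app:exact}, with the same constant $A$. Choose $k_0$ so
that $g(x)=0$ for $x\in X$ with $|x|\le2^{k_0+2}$, and choose $\delta>0$ with
$An\delta\le2^{k_0-2}$. Use
\[
  \nu(x)=\sum_p\Big(\sqrt{x_p^2+\delta^2}-\delta\Big),
\]
which has smooth cost $n$ and satisfies $|x|\le\nu(x)+n\delta$. Intersect the
sets $W_k$ and $W'_k$ with $X$. For $k<k_0$ the function $g$ vanishes on
$W'_k$. So we retain only the finitely many $k\ge k_0$ with $W_k$ nonempty, and
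for these $|x|\le b_k/2$ on $W_k$ as before.

With a smooth partition of unity, the five pieces of $g$ are smooth
superpositions. Their formulas replace those supplied by Lemma~\ref{lem:KB}.
All the $\psi_k$ are now smooth. As only finitely many $k$ occur, $\beta$,
$\tau$ and the functions $\varphi$ in $(*)$ can be chosen smooth with the same
bounds. We observed that the cost of $w$ does not depend on the formula.

Finally take $R$ smooth and nondecreasing, with $0\le R(t)\le\max(t,0)$, equal
to $0$ for $t\le2^{k_0}$ and to $t$ for $t\ge2^{k_0+1}$. On $W'_k$ both
arguments of $R$ in \eqref{eq:mask} are at least $b_k/2\ge2^{k_0+1}$. At points
of $X$ outside the retained $W_k$ they are at most
$A|x|-A\nu\le An\delta\le2^{k_0}$. So \eqref{eq:mask} holds on $X$.
\end{proof}

\begin{lemma}\label{lem:approxsmooth}
Let $F\colon\R^n\to\R^n$ be smooth, with $|F(x)|\le|x|$ on $X$, and suppose
$L=DF(0)$ has norm at most $1$. For $0<\eta\le1$ there is a map $u$ of smooth
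cost $1+\eta$ such that $|u(x)-F(x)|\le\eta|x|$ on $X$, and $u(x)=Lx$ at all
points of $X$ near $0$.
\end{lemma}

\begin{proof}
We adapt Appendix~\ref{app:approx}. The matrix
\[
  U=\begin{pmatrix}L&(I-LL^\tp)^{1/2}\\(I-L^\tp L)^{1/2}&-L^\tp\end{pmatrix}
\]
is orthogonal, and $\pi U\iota=L$. Use the target $U^{-1}\widehat F$ on $X$ in
place of $\widehat F$, and finish with $\pi U$ in place of $\pi$. Restrict
$E_j$ to those $x\in X$ with $\log|x|\ge-jP$, so that it is compact.

Only finitely many points of $T_a$ now occur, all at least
$\gamma e^{-jP-2\Delta}$, and we do not need the sets $Z_j$. Take $f_\tau$ to
be a smooth odd gate equal to $-s$ for $|s|\le\tau$, and to $s$ for $|s|$
slightly larger than $\tau$. Use only thresholds
$\tau\ge\frac12\gamma e^{-jP-2\Delta}$. Then each $R_a$ is Lipschitz, has
smooth cost $1$, and is the identity on the ball of radius
$\frac12\gamma e^{-jP-2\Delta}$.

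Approximate $r_j-\iota$ uniformly on $X$ by a polynomial. Multiply this by a
smooth function of $|x|^2$, with values in $[0,1]$, that equals $1$ for
$\log|x|\ge-jP$ and $0$ for $\log|x|\le-jP-1$. Use the product in place of
$r_j-\iota$. If the approximation is close enough, the product is bounded by
$C\Delta|x|$ on $X$, and $|\pi Uu_j(x)-F(x)|\le C\Delta|x|$ on $E_j$. By
Lemma~\ref{lem:exactsmooth}, $u_j$ agrees on $X$ with a map of smooth cost
$1+C\Delta$.

Put $B'=1+2\Delta+\log(2/\gamma)$. For $x\in X$ with $\log|x|\le-jP-B'$ we have
$\pi Uu_j(x)=Lx$, and for large $P$ this is within $\Delta|x|$ of $F(x)$. For
large $P$ the intervals $(-jP-B',-jP)$ are also disjoint. So at each nonzero
$x\in X$ the error is at most $C\Delta|x|$ for all but $2m+2$ indices. Average
as before.
\end{proof}

\begin{lemma}\label{lem:germ}
Let $F$ be a smooth superposition with $F(0)=0$. For every $\eta>0$, some map
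of smooth cost $\eta$ equals $F-DF(0)$ near $0$.
\end{lemma}

\begin{proof}
It suffices to treat one coordinate of $F$. In a formula for it, subtract from
each $s_j$ its value at $0$, and translate the $\varphi_j$ accordingly, so that
$\varphi_j(0)=0$. Change the $\varphi_j$ away from $0$ to make them Lipschitz.
Each argument $t_j=\sum_la_{jl}s_l$ then has finite smooth cost.

Write $\varphi_j(t)=\varphi_j'(0)t+\psi_j(t)$. By induction along the formula,
near $0$ our function is a linear function plus a fixed linear combination of
the $\psi_j\circ t_j$. These are $O(|x|^2)$, so the linear function is the
derivative at $0$. Let $\chi$ be smooth, compactly supported, and equal to $1$
near $0$. The function $\psi_j(t)\chi(t/\delta)$ equals $\psi_j$ near $0$ and
has Lipschitz constant $O(\delta)$. Using it in place of $\psi_j$ in the linear
combination gives a function of smooth cost $O(\delta)$.
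\end{proof}

Now let $F$ be a smooth superposition with $|F(x)|\le\theta|x|$ on $X$ and
$\|DF(0)\|\le\theta$, where $0<\theta<1$. Apply Lemmas~\ref{lem:approxsmooth}
and \ref{lem:germ} to $F/\theta$, obtaining maps $u$ and $w$. The smooth
superposition $F/\theta-u-w$ is bounded by $2\eta|x|$ on $X$ and vanishes on
$X$ near $0$. By Lemma~\ref{lem:exactsmooth}, $F$ agrees on $X$ with a map of
smooth cost $\theta(1+2\eta+2nC'_n\eta)$. For small $\eta$ this is at most $1$,
as was needed for Theorem~\ref{thm:smooth}(a).

\subsection{Polynomial systems.}\label{app:poly}

We prove Theorem~\ref{thm:smooth}(b). Let $X_0\subset\R^d$ be the ball onto
which $X$ projects, and put $\delta=\sqrt\varepsilon$. The polynomial
$H_1=2H-\delta^2|x|^2$ vanishes at $0$ and is at least $\varepsilon|x|^2$ on
$X_0$. So $H_1=x^\tp M(x)x$ for a symmetric polynomial matrix $M$ with $M(0)$
positive definite.

Near $0$ there is a Cholesky factorisation $M=R^\tp R$. Its entries are
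obtained by arithmetic operations, with reciprocals and square roots taken only
of positive quantities, so near $0$ they agree with smooth superpositions.
Choose smooth functions $\chi_1,\chi_2$ of $|x|^2$ with $\chi_1^2+\chi_2^2=1$,
where $\chi_1$ is supported in that neighbourhood and equals $1$ near $0$. Then
$(\chi_1Rx,\chi_2\sqrt{H_1})$ agrees on $X_0$ with a smooth superposition
$\Psi\colon\R^d\to\R^{d+1}$. The map $\Theta(x)=(\delta x,\Psi(x))$ satisfies
$\frac12|\Theta|^2=H$ on $X_0$.

For $z=(z_1,z_2)\in\R^d\times\R^{d+1}$ put $x=z_1/\delta$ and
$E(z)=z_2-\Psi(x)$, and let $A=DE(0)$. Define the smooth superposition
\[
  G(z,v)=\big(-D\Theta(x)f(x,v)+\mu A^\tp E(z),\;h(x,v)\big).
\]
On the compact set $X'=\{(\Theta(x),v):(x,v)\in X\}$ we have $E=0$, and
\[
  (z,v)\cdot G(z,v)=v\cdot h-\nabla H\cdot f\ge\varepsilon(|x|^2+|v|^2).
\]
Taking second-order terms at the origin shows that the quadratic form of
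$DG(0)$ is positive definite on the tangent space $\ker A\times\R^n$. The term
involving $\mu$ adds $\mu|Az|^2$ to this form, so for large $\mu$ the form is
positive definite on the whole space.

Apply Theorem~\ref{thm:smooth}(a) to $G$ and $X'$, attach unit capacitors to
the $2d+1$ terminals $z$, and make them internal. While $(x,v)$ stays in $X$,
the curve $z=\Theta(x)$ solves the circuit equations, with terminal current
$h(x,v)$. The law of the resistive part is smooth, so this is the only solution
from rest.\qed

\end{document}
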